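\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\supp}{\operatorname{supp}}

\title{Arnold diffusion with positive probability\\ in Hamiltonian systems on infinite lattices}
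\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani and Guardia showed that suitable weak couplings of infinitely many pendulums on $\Z^m$ have orbits which transfer energy along a prescribed infinite path. We prove that such orbits can have positive measure. For every $m$ and every decay function we construct a translation invariant $C^\infty$ coupling of finite range with the following property. For every coupling constant in $(0,1]$, every energy and every accuracy, there is a ball of decaying sequences in which, with probability as close to one as we wish, the orbit gathers almost all its energy at each site of the lattice at arbitrarily large times. Each of these orbits realizes the transfer along all paths at once.

The proof uses no transition chains. We create degrees of freedom on which the Hamiltonian does not depend, and use them to imitate a random forcing on longer and longer time scales.
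\end{abstract}

\section{Introduction}

Arnold diffusion \cite{Arnold} is the large drift of the actions which an arbitrarily small perturbation can cause in an integrable Hamiltonian system. Most results on it assert that drifting orbits exist, and do not say how many there are. This applies to the a priori unstable theory \cite{ChengYan,DLS,Treschev} and to the recent preprint \cite{Gulkanov} on generic analytic systems. A finite itinerary is shared by an open set of orbits, but these sets may shrink to a null set when the itinerary becomes infinite.

We study this question for the lattice of pendulums
\begin{equation}\label{eq:H}
H=\sum_{k\in\Z^m}E_k+\e H_1,\qquad E_k=E(z_k),\qquad E(q,p)=\frac{p^2}{2}+\cos q-1,
\end{equation}
where $z_k=(q_k,p_k)\in M=\T\times\R$. Transfer of energy in a finite ring of pendulums was proved by Kaloshin, Levi and Saprykina \cite{KLS} and by Huang \cite{Huang}. Giuliani and Guardia \cite{GG} treated the infinite lattice. Given $h>0$, they found a $C^4$ coupling such that, for all small $\e$ and each path in $\Z^m$, some orbit places the energy $h$ successively at the sites of the path. We obtain this behavior for a set of initial conditions of positive measure.

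\subsection{Main result}

As in \cite{GG}, a \emph{decay function} is a function $\Gamma:\Z^m\to(0,\infty)$ with $\sum_k\Gamma(k)\le1$ and $\Gamma*\Gamma\le\Gamma$, and
\[
\Sigma_{j,\Gamma}=\Big\{z\in M^{\Z^m}:\ \sup_k|z_k|\,\Gamma(k-j)^{-1}<\infty\Big\}\subset\ell^\infty(\Z^m;M).
\]
A closed ball of small radius $r$ in $\Sigma_{j,\Gamma}$ is a product of discs of radii $r\Gamma(k-j)$. Its \emph{uniform measure} is the product of the normalized Lebesgue measures of these discs. Our couplings have the form
\begin{equation}\label{eq:H1}
H_1=\sum_{\{k,k'\}:\,|k-k'|=1}g(z_k,z_{k'})+\sum_{k\in\Z^m}\Phi(z_k,z_{k+e_1},\dots,z_{k+14e_1}),\qquad e_1=(1,0,\dots,0).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $m\ge1$ and a decay function $\Gamma$. There are $C^\infty$ functions $g$ and $\Phi$, with all derivatives bounded, for which the following holds. For every $\e\in(0,1]$, $h>0$, $\eta>0$ and $j\in\Z^m$ there are a ball in $\Sigma_{j,\Gamma}$ and a subset $\mathcal D$ of it, of uniform measure at least $1-\eta$, such that every orbit of \eqref{eq:H}--\eqref{eq:H1} starting in $\mathcal D$ has these properties.
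\begin{itemize}
\item It remains in $\Sigma_{j,\Gamma}$ and has finite energy $H$.
\item For every sequence of sites $\{\sigma_i\}_{i\ge0}$, in particular for every path, there are times $t_i\uparrow\infty$ with
\[
|E_{\sigma_i}(t_i)-h|\le\eta\qquad\text{and}\qquad\sum_{k\ne\sigma_i}|E_k(t_i)|\le\eta .
\]
\end{itemize}
\end{theorem}

\subsection{Comments on Theorem \ref{thm:main}}

\begin{enumerate}
\item The coupling does not depend on $\e$, $h$ or $\eta$, and no value of $\e$ is excluded. The set $\mathcal D$ does not depend on the path.
\item The uniform measure is only an example. Theorem \ref{thm:detailed} allows general measures with absolutely continuous finite dimensional marginals.
\item If $\eta\le h/2$, then $p_{\sigma_i}(t_i)^2\ge h$. Hence $\sum_k(1+|k|)^{2s}|z_k|^2$ is unbounded along every orbit of $\mathcal D$, for every $s>0$. For exponentially decaying $\Gamma$ this sum is finite at all times. Thus unbounded growth of Sobolev norms occurs with positive probability.
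\item We do not prove that the diffusing orbits contain an open set, and we do not estimate the times $t_i$. Nothing is claimed about the position of the energy between these times.
\end{enumerate}

\subsection{Comparison with \cite{GG} and \cite{MS}}

The conclusion of Theorem \ref{thm:main} contains those of Theorems 1.1 and 1.2 of \cite{GG}. There, an orbit is found for each path as a point in the intersection of nested balls, with no lower bound on measure. Here most orbits in a ball work, and each works for all paths. In addition, one $C^\infty$ coupling serves all energies, and the remaining energies are small in sum.

The price is the range. The couplings in those two theorems involve three neighboring sites, whereas $\Phi$ involves fifteen. It belongs to the class of decaying interactions of \cite[Section 3]{GG}. In both works the coupling is specially chosen, and a pendulum at the saddle $z_k=0$ stays there.

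In finite dimension, Marco and Sauzin \cite{MS} constructed near-integrable Gevrey systems with open sets of drifting orbits. Their examples form a sequence of separately tuned perturbations. We have to deal with infinitely many random pendulums, a local interaction, and all the multiples $\e H_1$ of a single perturbation.

\subsection{Heuristics and main tools}

Suppose that the interaction ignores pendulums of very small energy. Then a finite energy solution involves finitely many sites. If we could kick a few of them at random, conserving the total energy, this finite system would explore its energy level. The effect of the kicks spreads by Lie brackets, as for chains with heat baths \cite{EPR}.

We produce the kicks inside the lattice. Six pendulums in resonance, bound by a central force, have a conserved angular momentum in $\mathfrak{so}(5)$, whatever the value of $\e$. It yields three \emph{idle} degrees of freedom, on which the Hamiltonian does not depend. On them we can prescribe any slow dynamics, and $\e$ only changes its speed. Two such groups of pendulums share the idle variables, so that either group can be released to receive the energy.

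The idle variables run through a long cycle of cells. Each cell switches a kick on or off without feeling any reaction. This is the idea of Herman's coupling lemma, see \cite{MS} and \cite[Section 6]{FS}. The kicks are ordered by a de Bruijn word \cite{deBruijn}, and a finite version of Kakutani's random ergodic theorem \cite{Kakutani} shows that they act like independent ones. The essential point is that the admissible size of a kick does not depend on the length of the word.

Finally we let more pendulums interact, build a longer cycle inside the previous one, and repeat. The cells decrease to a set of positive measure. Such periodic approximations go back to Anosov and Katok \cite{AK}, and their use for degenerate integrable systems to Katok \cite{Katok}.

\subsection{Structure of the paper}

Section \ref{sec:setting} introduces the class of couplings. Section \ref{sec:detailed} states a more precise theorem and reduces it to two propositions. The first, on idle degrees of freedom, is proved in Section \ref{sec:idle}. The second is the inductive step. It is prepared in Section \ref{sec:propagation} and proved in Section \ref{sec:step}.

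\section{Functional setting}\label{sec:setting}

The words \emph{small} and \emph{close}, applied to functions, refer to the Fr\'echet space $C_b^\infty$ of functions with all derivatives bounded. We write $|\cdot|$ for Liouville volume and for cardinality. Put
\[
M_\pm=\{E>0,\ \pm p>0\}\subset M,\qquad M_\kappa=\{z\in M_+:E(z)>\kappa\}\quad(\kappa>0).
\]
Let $\cP$ be the closed set of pairs $(g,\Phi)\in C_b^\infty(M^2)\times C_b^\infty(M^{15})$ which satisfy:
\begin{itemize}
\item[(P1)] $g$ is symmetric, vanishes outside $M_+^2$, and its partial derivatives of order at most two are bounded by $1/(4m)$.
\item[(P2)] $\Phi(z_0,\dots,z_{14})$ vanishes unless $z_1,\dots,z_{13}\in M_-$, and in that case $|\Phi|\le\frac12\min_{1\le i\le13}E(z_i)$. For $i=0,14$, the gradient $\nabla_{z_i}\Phi$ vanishes unless $z_i\in M_+$.
\end{itemize}
We call $C=\{e_1,2e_1,\dots,13e_1\}$ the \emph{core}, and the sites $0$ and $14e_1$ the \emph{ports}. We work in
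\[
\cM=\Big\{z:\ z_k\in M_-\text{ for }k\in C,\quad z_k\in M_+\text{ for }k\notin C,\quad \sum_kE_k<\infty\Big\},
\]
with the product $\sigma$-algebra. On $\cM$ only the term $k=0$ of the second sum in \eqref{eq:H1} survives.

\begin{lemma}\label{lem:flow}
Let $(g,\Phi)\in\cP$ and $0<\e\le1$. The flow of $H$ is complete on $\ell^\infty$ and preserves $\Sigma_{j,\Gamma}$ and $\cM$. On $\cM$ the series $H$ converges, is conserved, and satisfies
\begin{equation}\label{eq:energy}
|H-E_\sigma|\le2\sum_{k\ne\sigma}E_k\qquad\text{for every }\sigma\in\Z^m.
\end{equation}
For a fixed initial condition in $\cM$, the sum $\sum_{k\neq\sigma}E_k(t)$ is continuous in $(t,g,\Phi,\e)$.
\end{lemma}

\begin{proof}
The vector field is globally Lipschitz on $\ell^\infty$. By Picard iteration the flow is complete, measurable and continuous in the parameters. The gradient $\nabla_{z_k}H_1$ vanishes when $E_k=0$. Hence no pendulum crosses its separatrix, and $|\dot z_k|\le\mathrm{const}\,|z_k|$.

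Put $p_*(q)=2|\sin(q/2)|$, so that $2E=p^2-p_*^2$. Integrating from the separatrix in the direction of $p$, we get for $z=(q,p)\in M_+$
\begin{equation}\label{eq:g}
|\partial_qg(z,z')|,\ |\partial_pg(z,z')|\le\frac{p-p_*}{4m},\qquad |g(z,z')|\le\frac{E(z)}{4m}.
\end{equation}
Every bond contains a site different from $\sigma$, so \eqref{eq:g} and (P2) give \eqref{eq:energy}. Since $|\sin q|\le p_*$, they also give $|\dot E_k|\le E_k$ outside the core and the ports. Thus $\sum_kE_k(t)$ converges uniformly in the parameters and for bounded $t$. This proves the invariance of $\cM$ and the continuity. Finally, by \eqref{eq:g} the energy flux out of a large box is at most a constant times the sum of the $E_k$ near its boundary, which tends to zero.
\end{proof}

Let $\cG_\kappa$ be the closure in $C_b^\infty(M^2)$ of the symmetric functions with compact support in $M_\kappa^2$. These spaces increase as $\kappa$ decreases.

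\begin{definition}\label{def:nondeg}
A function $g\in\cG_\kappa$ is \emph{non-degenerate} if, for all pairwise distinct points $z=(q,p),z_1,\dots,z_{2m}$ of $M_\kappa$, the vectors
\[
\big(\nabla_{z_i}\partial_q^ng(z,z_i)\big)_{i=1}^{2m},\qquad n=1,\dots,8m+2,
\]
span $\R^{4m}$.
\end{definition}

\begin{lemma}\label{lem:nondeg}
Non-degenerate functions are dense in $\cG_\kappa$.
\end{lemma}

\begin{proof}
The vectors form a $4m\times(8m+2)$ matrix, which is linear in $g$ and depends on a tuple of $4m+2$ real variables. The $4m$ points $(z,z_i)$, $(z_i,z)$ are distinct, so at a given tuple the matrix can be prescribed arbitrarily by a choice of $g$. Hence a finite dimensional subspace $\cG'\subset\cG_\kappa$ maps onto the space of matrices at all nearby tuples. The matrices of rank less than $4m$ form finitely many submanifolds of codimension at least $4m+3$. By parametric transversality, for any $g$ and almost every $g'\in\cG'$, the matrix of $g+g'$ avoids them near the given tuple. So each tuple has a compact neighborhood on which the condition holds for an open and dense set of $g$. Apply Baire's theorem to a countable cover.
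\end{proof}

\section{A detailed statement of the main result}\label{sec:detailed}

\begin{theorem}\label{thm:detailed}
Let $\nu$ be a probability measure on $\cM$ whose finite dimensional marginals are absolutely continuous. There are $(g,\Phi)\in\cP$ and Borel sets
\[
\cC_l\subset\Big\{z_C\in M_-^C:\sum_{k\in C}E_k<1/l\Big\},\qquad|\cC_l|>0,\qquad l=1,2,\dots,
\]
with the following property. Let $\e\in[1/l,1]$. For $\nu$-almost every initial condition with $z_C\in\cC_l$ and $\sum_kE_k<l/2$, and for every $\sigma\in\Z^m$, there are arbitrarily large times $t$ such that
\begin{equation}\label{eq:goal}
\sum_{k\ne\sigma}E_k(t)<1/l .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By translation invariance we may take $j=0$. For rational $r\in(0,1)$ and $k\notin C\cup\{0\}$, consider the disc with center $(0,3r\Gamma(k))$ and radius $r\Gamma(k)$. It lies in $M_+$, and $E\le8r^2\Gamma(k)^2$ on it. Let $\nu_r$ be the product of the uniform measures on these discs with a probability of positive density on $M_+\times M_-^C$ for the sites in $\{0\}\cup C$. Apply Theorem \ref{thm:detailed} to a convex combination $\nu$ of all the $\nu_r$ with positive weights.

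Given $\e,h,\eta$, take $l>\max\{1/\e,\,2h+4,\,5/\eta\}$. Consider the ball of radius $r$ whose center has $z_0=(0,\sqrt{2h})$, has $z_C\in\cC_l$ a Lebesgue density point of $\cC_l$, and has the other coordinates as above. For small rational $r$ its uniform measure is absolutely continuous with respect to $\nu$ and gives mass at least $1-\eta$ to $\{z_C\in\cC_l\}$. Moreover $|E_0-h|<1/l$ and $\sum_{k\ne0}E_k<1/l$ on the ball, so $|H-h|<3/l$ by \eqref{eq:energy}. Whenever \eqref{eq:goal} holds, \eqref{eq:energy} gives $|E_\sigma-h|<5/l$. The times $t_i$ can now be chosen one after another.
\end{proof}

The rest of this section describes the proof of Theorem \ref{thm:detailed}. Until Section \ref{sec:iteration} we fix $l$, put
\[
\delta=10^{-4l}\le10^{-4}/l,
\]
and let $\e$ range over $[1/l,1]$.

\subsection{Idle degrees of freedom}

\begin{proposition}\label{prop:core}
There are an arbitrarily small $\Psi\in C_c^\infty(M_-^C)$, a ball $B\subset\R^6$ centered at $0$, a symplectic manifold $\cN$, and a symplectic identification of $B\times\cN$ with an open subset of $M_-^C$, such that the following holds. We denote the points of $B\times\cN$ by $(\bx,w)$ and identify $w$ with $(0,w)$.
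\begin{itemize}
\item[(a)] On $\supp\Psi$ and on $B\times\cN$ one has $\delta/4<\min_{k\in C}E_k<3\delta$. Also $|E_k(\bx,w)-E_k(w)|\le\delta$ for $k\in C$.
\item[(b)] The function $H_C=\sum_{k\in C}E_k+\e\Psi$ does not depend on $\bx$. Let $\varphi_\e^t$ be its flow on $\cN$.
\item[(c)] There are $T>0$, a compact set $\cN_*\subset\cN$ and a nonempty open set $\cO\subset\cN_*$ with smooth boundary, all independent of $\e$, such that the orbits through $\overline\cO$ stay in $\cN_*$, and $\varphi_\e^t\cO=\cO$ for some $t\in(0,T]$.
\item[(d)] The set $\cO_{\rm low}=\{w\in\cO:\max_kE_k\le7\delta\}$ is path connected. Every point of $\cO$ is joined to it by a path in $\cO$ on which $H_C$ does not increase. For every $\sigma\in C$ there is a path in $\cO$, starting in $\cO_{\rm low}$, on which $E_\sigma$ increases to $l$ and the other energies are constant.
\end{itemize}
\end{proposition}

We take $|\Psi|<\delta/16$. By (c), the open set $\cN_\e=\bigcup_{0\le t\le T}\varphi_\e^t\cO$ is invariant under $\varphi_\e^t$.

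\subsection{Programs and the inductive step}

By a \emph{disc} we mean a closed topological disc in $\R^2$ with piecewise smooth boundary, and by a \emph{cell} a product of two discs. Choose in $B$ the product of a closed annulus $\mathcal A$ and a cell $D_*$. Let $(\vartheta,I)\in\R/\Z\times[0,3I_0]$ be symplectic coordinates on $\mathcal A$, let $x=(x_1,x_2)$ denote the points of $D_*$, and put $J=(I_0,2I_0)$. Fix $\chi_*\in C_c^\infty(B\times\cN)$ equal to one near $\mathcal A\times D_*\times\cN_*$ and supported where these coordinates extend. We use couplings
\begin{equation}\label{eq:program}
\Phi_l=\Psi+a\chi_*\cdot\big(I+K(\vartheta,x)+P(\vartheta,I,x,w,z_0,z_{14e_1})\big),
\end{equation}
where $a\in(0,1/(4T))$ is a fixed small constant.

\begin{definition}\label{def:program}
A \emph{program} consists of a cell $D\subset D_*$, an integer $L\ge1$, a smooth \emph{drive} $K$ and a smooth \emph{kick} $P$, such that $\sup|\Phi_l|<\delta/8$ and:
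\begin{itemize}
\item $K$ has compact support in $(\frac14,\frac12)\times\operatorname{int}D_*$, and $|K|<I_0$.
\item If $F$ is the time-one map of $K$, with $\vartheta$ as time, then $D,FD,\dots,F^{L-1}D$ are disjoint and $F^L=\mathrm{id}$ on $D$. We denote their union by $\cK$.
\item $P$ has compact support in $(0,\frac14)\times J\times\operatorname{int}D_*\times\cO\times M_+^2$, and $|\partial_IP|<1$. Moreover $\partial_xP=0$ for $x\in\cK$, and $P=0$ for $x\in D$.
\end{itemize}
We say that the program has \emph{threshold} $\kappa$ if both ports lie in $M_\kappa$ on $\supp P$.
\end{definition}

The trivial program has $K=P=0$, $D=D_*$ and $L=1$. Every program has threshold $\kappa$ for all small $\kappa$.

Fix a site $\sigma$, a program with threshold $\kappa$, and $g\in\cG_\kappa$ satisfying (P1). Call a finite set $\Lambda\subset\Z^m\setminus C$ \emph{admissible} if it contains both ports, each of its sites is joined to a port by a path in $\Lambda$, and
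\[
\sigma\in C\cup\Lambda,\qquad\kappa|\Lambda|\le\delta.
\]
For $y\in M_\kappa^\Lambda$ put $H_\Lambda(y)=\sum_{k\in\Lambda}E_k+\e\sum g(z_k,z_{k'})$, where the last sum runs over the bonds inside $\Lambda$. Consider the finite system formed by the sites of $C\cup\Lambda$. Where $K$ and $P$ vanish, its Hamiltonian is
\[
\mathcal E=\omega I+H_C(w)+H_\Lambda(y),\qquad\omega=\e a .
\]
Writing $X=(I,w,y)$, we define the open sets of finite volume
\[
\cR_\e=\{X\in J\times\cN_\e\times M_\kappa^\Lambda:\ \mathcal E<l\},\qquad
\cZ=\Big\{X\in\cR_\e:\sum_{k\in (C\cup\Lambda)\setminus\{\sigma\}}E_k(w,y)<\frac1{2l}\Big\}.
\]

Let us follow an orbit from $\vartheta=0$ with $(x,X)\in\cK\times\cR_\e$. The angle $\vartheta$ increases. For $\vartheta\in(0,\frac14)$ the point $x$ is at rest, since $\partial_xP=0$ on $\cK$. The kick has compact support in $J$, $\cO$ and $M_\kappa$, and $g\in\cG_\kappa$, so $X$ stays in $J\times\cN_\e\times M_\kappa^\Lambda$. For $\vartheta\in(\frac14,\frac12)$ the point $x$ moves to $Fx$, while $I+K$ is constant. Therefore the return map to $\vartheta=0$ is a bijection of $\cK\times\cR_\e$. It preserves $\mathcal E$, and it preserves volume because $\dot\vartheta=\omega$ on the section. On each set $F^iD\times\cR_\e$ it is the product of $F$ and a volume preserving map of $\cR_\e$ which does not depend on $x$.

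\begin{proposition}\label{prop:step}
Assume in addition that $g$ is non-degenerate, and fix $\gamma>0$ and finitely many admissible sets $\Lambda$. There is a program with threshold $\kappa$, with drive and kick arbitrarily close to the given ones, whose set $\cK'$ satisfies $\cK'\subset\cK$ and $|\cK'|\ge(1-\gamma)|\cK|$, and which has the following property. For these $\Lambda$ and for all $\e\in[1/l,1]$, the points of $\cK'\times\cR_\e$ whose forward orbit visits $\cK'\times\cZ$ only finitely often have volume less than $\gamma$.
\end{proposition}

\subsection{The iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem \ref{thm:detailed}]
Start with $g=0$ and the trivial program for every $l$. Choose $\Psi$ and then $a$ so small, depending on $l$, that $\Phi=\sum_l\Phi_l$ converges in $C_b^\infty$. By Proposition \ref{prop:core}(a), the regions used for different $l$ are disjoint, and $\Phi$ satisfies (P2). For a set $\cK\subset D_*$ put
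\[
\cC_l(\cK)=\Big\{z_C:\ \vartheta\in(\tfrac12,1),\ I\in J,\ x\in\cK,\ w\in\cO,\ \sum_{k\in C}E_k<1/l\Big\}.
\]
The last inequality holds for all $w$ near $\cO_{\rm low}$, so this set has positive volume if $\cK$ does.

For a triple $(l,\sigma,N)$ with $N\ge1$ an integer, say that an initial condition \emph{fails} if $z_C\in\cC_l(\cK)$, $\sum_kE_k<l/2$, and \eqref{eq:goal} holds for no $t>N$. Consider the requirement
\begin{equation}\label{eq:task}
\nu\{z\text{ fails}\}<1/N\qquad\text{for all }\e\in[1/l,1].
\end{equation}
It persists when $\cK$ decreases. By Lemma \ref{lem:flow} and Fatou's lemma, its left side is upper semicontinuous in $(g,\Phi,\e)$. Since $[1/l,1]$ is compact, \eqref{eq:task} is an open condition on $(g,\Phi)\in\cP$ for fixed $\cK$.

We claim that \eqref{eq:task} can be achieved by arbitrarily small changes of $g$ and of the $l$-th program, with an arbitrarily small relative loss in $|\cK|$. Here we assume, inductively, that $g$ belongs to some $\cG_\kappa$ and satisfies the bound in (P1) strictly.

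For $z\in\cM$, let $\Lambda(z)$ be the set of sites joined to a port by a path outside $C$ on which all energies exceed $\kappa$. This set is finite. As $\kappa\to0$ it increases to $\Z^m\setminus C$, and $\kappa|\Lambda(z)|\le\sum_k\min\{E_k,\kappa\}\to0$. So we can choose $\kappa$ such that $g\in\cG_\kappa$, the program has threshold $\kappa$, and the following holds outside a set of $\nu$-measure $1/(2N)$: the set $\Lambda(z)$ belongs to a fixed finite family of admissible sets, and the energies outside $C\cup\Lambda(z)$ have sum at most $\delta$. By Lemma \ref{lem:nondeg} we make $g$ non-degenerate in $\cG_\kappa$. Then we apply Proposition \ref{prop:step}.

Take such a $z$ with $z_C\in\cC_l(\cK')$ and $\sum_kE_k<l/2$, and put $\Lambda=\Lambda(z)$. Pendulums outside the core with energy at most $\kappa$ do not interact, so $C\cup\Lambda$ evolves as the finite system above, with $\mathcal E<l$. The other sites form a closed system too. By \eqref{eq:g} and conservation of its energy, the sum of their $E_k$ never exceeds $3\delta$. At each visit to $\cK'\times\cZ$ we therefore have
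\[
\sum_{k\ne\sigma}E_k<\frac1{2l}+13\delta+3\delta<\frac1l .
\]
The orbit reaches the section $\vartheta=0$ within half a turn. Hence the failing initial conditions of this kind project into a subset of $M^{C\cup\Lambda}$ of volume less than $\gamma$. By absolute continuity of finitely many marginals, \eqref{eq:task} holds for $\cK'$ if $\gamma$ is small. This proves the claim.

Now enumerate the triples $(l,\sigma,N)$ and treat them in turn, with $\gamma\le2^{-i}$ at step $i$. After each step choose a closed ball in $\cP$ around the current coupling, of radius at most $2^{-i}$ and inside the previous ball, on which \eqref{eq:task} holds. Make all later changes in its interior. The couplings converge to some $(g,\Phi)\in\cP$. For each $l$ the sets $\cK$ decrease to a compact set $\cK_l$ of positive volume, and we put $\cC_l=\cC_l(\cK_l)$. All the requirements \eqref{eq:task} hold in the limit. The set of failing points increases with $N$, so it is null for every $N$.
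\end{proof}

\section{Construction of the idle degrees of freedom}\label{sec:idle}

In this section we prove Proposition \ref{prop:core}.

\sub{}section{Six pendulums in resonance}

In action-angle variables on $M_-$, the energy is a function $E=\mathsf h(A)$ of the action. We have $\mathsf h''>0$, because the period of rotation has negative derivative with respect to $E$. For six pendulums, use as momenta $A_1,\dots,A_5$ and the total action $\mathcal I$. The conjugate angles are the five differences with the sixth angle, and the sixth angle itself. For fixed $\mathcal I$, the total energy has a non-degenerate minimum where all actions are equal.

We apply the Morse lemma with the parameter $\mathcal I$ and lift the change of momenta to a symplectic map. This gives coordinates $(\phi,\mathcal I,\xi,\zeta)$, with $\phi\in\T$ and $\xi,\zeta\in\R^5$, near the synchronous periodic orbit on which all six energies equal $2\delta$. In them
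\[
\sum_{i=1}^6E_i=6\,\mathsf h(\mathcal I/6)+\tfrac12|\zeta|^2 .
\]
We restrict the chart so that all six energies lie in $(\delta,3\delta)$.

Let $\psi$ be $\frac c2|\xi|^2$ times a fixed cutoff in $(\mathcal I,\xi,\zeta)$, supported in the chart and equal to one on a neighborhood $U_0$ of the periodic orbit. It is arbitrarily small if $c>0$ is small. In $U_0$, the Hamiltonian $\sum E_i+\e\psi$ conserves $\mathcal I$, and $(\xi,\zeta)$ moves as an isotropic oscillator of period
\[
T_\e=2\pi/\sqrt{\e c}\le T:=2\pi\sqrt{l/c}.
\]
Choose a \emph{base point} $(\mathcal I_0,\xi_0,\zeta_0)$, with $\xi_0,\zeta_0$ linearly independent and so small that its orbits lie in $U_0$ for all $\e\in[1/l,1]$.

The angular momentum $\mathbf L=\xi\wedge\zeta$ is a Poisson map to $\mathfrak{so}(5)^*$. It commutes with $\sum E_i$ and with $\psi$ in $U_0$. The coadjoint orbit of $\mathbf L_0=\xi_0\wedge\zeta_0$ is $SO(5)/(SO(2)\times SO(3))$, which has dimension six. By Weinstein's splitting theorem \cite{Weinstein}, near a point where a Poisson structure has rank six there are six functions which vanish at the point and have canonical brackets. Composing them with $\mathbf L$, we obtain a map $\hat\bx$ with values in $\R^6$. It is defined on the set $U\subset U_0$ where $\mathbf L$ lies in a neighborhood of $\mathbf L_0$. Its components have canonical brackets and commute with $\sum E_i$ and $\psi$.

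Finally, let $\rho(\mathcal I,\xi,\zeta)\ge0$ be a smooth function equal to one at the base point. We take its support so small that the orbits through it, for all $\e\in[1/l,1]$, stay in a compact subset of $U$.

\subsection{Two groups and a switch}

Write $z_C=(z',z_*,z'')$, where $z'$ and $z''$ are the first and the last six pendulums, and put $E_*=E(z_*)$. Let $\Psi$ be $\psi(z')+\psi(z'')$ times a cutoff on $M_-^C$. The cutoff equals one when all energies are in $[\delta/2,l+1]$ and is supported where they are all in $(\delta/4,l+2)$. The region where all energies lie in $(\delta/2,l+1)$ is invariant, and in it $z'$, $z_*$ and $z''$ evolve independently. Let $\cW$ be the open subset of this region given by the two conditions
\[
(z'\in U\ \text{ or }\ E_*>4\delta),\qquad(z''\in U\ \text{ or }\ E_*<3\delta).
\]
At least one of the two groups is in $U$ at each point of $\cW$. This gives the bounds on $\min E_k$ in (a).

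Take a smooth function $\Theta$ equal to $0$ on $(-\infty,3\delta]$ and to $\pi/2$ on $[4\delta,\infty)$, and set
\[
\bx=\cos\Theta(E_*)\,\hat\bx(z')+\sin\Theta(E_*)\,\hat\bx(z'').
\]
This is a smooth map on $\cW$. Since $E_*$ commutes with $\hat\bx(z')$ and $\hat\bx(z'')$, the components of $\bx$ have canonical brackets. They commute with $H_C$ for every $\e$. In particular $\cN_0=\{\bx=0\}$ is a symplectic submanifold.

Let $\chi,\alpha,\beta:\R\to[0,1]$ be smooth functions such that:
\begin{itemize}
\item $\chi=1$ on $[\delta,l]$, $\supp\chi\subset(\delta/2,l+1)$, and $\chi$ is non-increasing on $[\delta,\infty)$;
\item $\alpha(\delta)=1$ and $\alpha=0$ on $[2\delta,\infty)$;
\item $\beta=0$ on $(-\infty,5\delta]$ and $\beta=1$ on $[6\delta,\infty)$.
\end{itemize}
Put
\[
f=\Big(\alpha(E_*)\rho(z')+\rho(z')\rho(z'')+\beta(E_*)\rho(z'')\Big)\prod_{k\in C}\chi(E_k).
\]
The orbits through $\supp f$ stay in a compact subset of $\cW$ independent of $\e$. The product of the $\chi(E_k)$ is a first integral, because its factor for each group equals one near $\supp\psi$. The function $\rho$ is $T_\e$-periodic along the flow. Hence $f$ is invariant under the time-$T_\e$ map.

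Consider the three dimensional torus on which both groups are at the base point and $E_*=\delta$. It lies in $\cN_0\cap\{f\ge1\}$ and is invariant under the same map. Let $c_0\in(0,1)$ be a regular value of $f|_{\cN_0}$, and let $\cO$ be the component of $\cN_0\cap\{f>c_0\}$ which contains this torus. Then (c) holds for some compact set $\cN_*\subset\cN_0$.

Let $\cN$ be a relatively compact open neighborhood of $\cN_*$ in $\cN_0$. The Hamiltonian flows of the six components of $\bx$ commute and act on $\bx$ by translations. Their directions are symplectically orthogonal to the level sets of $\bx$. For a small ball $B$ they therefore define a symplectic embedding of $B\times\cN$ into $\cW$. They preserve $H_C$, which gives (b). Shrinking $B$ gives the rest of (a).

It remains to prove (d). Replace each $E_k$ by $\min\{E_k,\lambda\}$ at fixed $q_k$, and let $\lambda$ decrease from $l+1$ to $7\delta$. A group which is changed by this deformation stays outside the chart. The functions $\Theta,\alpha,\beta$ are constant above $6\delta$. So $\bx$ and $\Psi$ do not change, $f$ does not decrease, and $H_C$ does not increase. This retracts $\cO$ onto $\cO_{\rm low}$, which is therefore path connected.

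To raise $E_\sigma$, start on the torus above. If $\sigma$ is the middle site or belongs to the second group, increase $E_\sigma$ directly. If it belongs to the first group, first increase $E_*$ to $6\delta$, which keeps the point in $\cO_{\rm low}$, and start the path there. On all these paths $\bx=0$ and $f\ge1$, so they lie in $\cO$. \qed

\section{Propagation of the kicks through the lattice}\label{sec:propagation}

In this section $\e$, an admissible set $\Lambda$ and a non-degenerate $g\in\cG_\kappa$ satisfying (P1) are fixed. We show that a function which is invariant under all infinitesimal kicks and vanishes on $\cZ$ is zero.

\begin{lemma}\label{lem:connect}
Every point of $\cR_\e$ is joined to $\cZ$ by a path in $\cR_\e$ on which $\mathcal E$ is constant.
\end{lemma}

\begin{proof}
We keep $I$ fixed, and also $c=H_C+H_\Lambda<l$. By \eqref{eq:g}, $\partial_{p_k}H_\Lambda\ge p_k/2$ and $H_\Lambda\ge\frac12\sum_{k\in\Lambda}E_k$. Write $p_k=p_\kappa(q_k)+\lambda\pi_k$, where $p=p_\kappa(q)$ is the boundary of $M_\kappa$, $\lambda>0$, and $\pi$ is in the open unit simplex. Then $H_\Lambda$ increases from $\kappa|\Lambda|$ to infinity with $\lambda$, so $(H_\Lambda,q,\pi)$ are global coordinates on $M_\kappa^\Lambda$. Consequently any path of $w$ on which $H_C<c-\kappa|\Lambda|$ lifts to the level set, and at its end we may move $(q,\pi)$ freely.

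First move $w$ into $\cO$ by the flow, and then to $\cO_{\rm low}$ by Proposition \ref{prop:core}(d). There the core energies have sum at most $91\delta$, and $|H_C|\le92\delta$. Recall that $5000\delta\le1/(2l)$.

If $\sigma\in\Lambda$, we reach $\cZ$ by taking $\pi$ close to the vertex $\sigma$. If $\sigma\in C$ and $c\le100\delta$, then $H_\Lambda\le192\delta$ and we are already in $\cZ$. Otherwise we cross $\cO_{\rm low}$ and follow the path which raises $E_\sigma$, until $H_C=c-2\delta$ for the first time. At that point $\sum_{k\in\Lambda}E_k\le4\delta$, so we are in $\cZ$.
\end{proof}

Let $X_0$ be the Hamiltonian vector field of $H_C+H_\Lambda$, and let $\varphi^t$ be its flow on $\cR_\e$. Take
\begin{equation}\label{eq:G}
G(\vartheta,I,w,z_0,z_{14e_1})\in C_c^\infty\big((0,\tfrac14)\times J\times\cO\times M_\kappa^2\big).
\end{equation}
For small $s$, follow the flow of $\mathcal E+s\omega G$ from $\vartheta=0$ to $\vartheta=\frac14$, and go back to $\vartheta=0$ with the flow of $\mathcal E$. This defines a diffeomorphism $S_{sG}$ of $\cR_\e$ which preserves volume and $\mathcal E$. It is the identity for $s=0$ and is smooth in $(s,\e,X)$. The vector field $Y_G=\partial_sS_{sG}|_{s=0}$ is divergence free.

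With $\vartheta$ as time, $(w,y)$ has velocity $(\omega^{-1}X_0+sX_G)/(1+s\partial_IG)$, where $X_G$ is the Hamiltonian field of $G$ in $(w,y)$. In the coordinates $(\mathcal E,w,y)$ we thus have
\begin{equation}\label{eq:YG}
Y_G=\int_0^{1/4}(\varphi^{\vartheta/\omega})^*\big(X_G-\omega^{-1}\partial_IG\;X_0\big)\,d\vartheta .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $v\in L^\infty(\cR_\e)$ satisfy $Y_Gv=0$ in the sense of distributions for all $G$ as in \eqref{eq:G}. If $v=0$ on $\cZ$, then $v=0$.
\end{lemma}

\begin{proof}
We use the coordinates $(\mathcal E,w,y)$. For $0<t<1/(4\omega)$ put $v_t=v\circ\varphi^{-t}$. Say that a vector field is \emph{good} if it annihilates all the $v_t$ on the set $\cR_\e\cap\{w\in\cO\}$. Good fields are closed under brackets and under multiplication by smooth functions. Since $\partial_tv_t=-X_0v_t$, they are also closed under brackets with $X_0$.

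In \eqref{eq:YG}, take $G$ to be the product of a bump concentrating at $\vartheta=\omega t$ and a function which locally equals a canonical coordinate of $w$ or of a port. We find that all directions in $w$ and in the two ports are good.

Suppose that both directions at a site $k\in\Lambda$ are good. Taking brackets of $X_0$ with $\partial_{q_k}$ repeatedly, we see that the Hamiltonian fields of $\partial_{q_k}^nH_\Lambda$, $n\ge1$, are good. We subtract their components at $k$. What remains involves only the neighbors of $k$ in $\Lambda$. By Definition \ref{def:nondeg}, these fields span all the directions at those neighbors, except where two of the sites involved have the same state.

The exceptional set is a finite union of closed submanifolds of codimension two. Cutoff functions vanishing near it can be chosen to tend to one, with gradients tending to zero in $L^1_{\rm loc}$. Since $v_t$ is bounded, the equations extend across this set. So the directions at the neighbors are good. By admissibility of $\Lambda$, all directions in $(w,y)$ are good.

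Hence each $v_t$ is locally a function of $\mathcal E$ on $\{w\in\cO\}$. Every point of $\cR_\e$ flows into this set at some time in $(0,T]$, and $T<1/(4\omega)$. Therefore $v$ is locally a function of $\mathcal E$ on all of $\cR_\e$. The set of points near which $v$ vanishes is then open and closed in each level set of $\mathcal E$. It contains $\cZ$, and Lemma \ref{lem:connect} finishes the proof.
\end{proof}

\section{The inductive step}\label{sec:step}

We now prove Proposition \ref{prop:step}.

\subsection{A periodic substitute for independent kicks}

A de Bruijn word of order $d$ in the letters $0,\dots,R$ is a cyclic word $(b_i)_{i\in\Z/Q\Z}$, with $Q=(R+1)^d$, in which each word of length $d$ occurs exactly once. It exists for all $R$ and $d$: take an Euler circuit in the directed graph whose edges are the words of length $d$, each joining its prefix to its suffix.

\begin{lemma}\label{lem:word}
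Let $U_0,\dots,U_R$ be linear isometries of a Hilbert space, and let $(b_i)$ be such a word. If $\|u_i\|\le1$ and $u_i=U_{b_i}u_{i+1}$ for $i\in\Z/Q\Z$, then the mean $\bar u$ of the $u_i$ satisfies
\[
\|U_b\bar u-\bar u\|\le2\sqrt{(R+1)/d},\qquad b=0,\dots,R .
\]
\end{lemma}

\begin{proof}
Choose $i$ uniformly at random. Then any $d$ consecutive letters are independent and uniform. For $0\le j\le d$ put
\[
N_j=\EE\big\|\EE[u_i\mid b_{i-j},\dots,b_{i-1}]\big\|^2\in[0,1].
\]
Shifting $i$ and using that $U_{b_i}$ is an isometry, we get $N_{j+1}=\EE\|\EE[u_i\mid b_{i-j},\dots,b_i]\|^2$. For $j<d$, orthogonality and then conditioning on $b_i$ give
\begin{align*}
N_{j+1}-N_j&=\EE\big\|\EE[u_i\mid b_{i-j},\dots,b_i]-\EE[u_i\mid b_{i-j},\dots,b_{i-1}]\big\|^2\\
&\ge\EE\big\|\EE[u_i\mid b_i]-\bar u\big\|^2=N_1-N_0 .
\end{align*}
Hence $N_1-N_0\le1/d$. This difference also equals $\EE\|\EE[u_{i+1}\mid b_i]-\bar u\|^2$. So $\EE[u_i\mid b_i=b]$ and $\EE[u_{i+1}\mid b_i=b]$ are both within $\sqrt{(R+1)/d}$ of $\bar u$. The first is the image of the second under $U_b$.
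\end{proof}

\subsection{Construction of the new program}

Let $D=D_1\times D_2$ be the cell of the given program. We put a timer in $D_1$ and a selector of kicks in $D_2$. Below, $\theta>0$ is a fixed small multiple of $\min\{\gamma,1\}$.

Choose a closed annulus $A\subset\operatorname{int}D_1$ and a smooth disc $D_2'\subset\operatorname{int}D_2$, each of relative area at least $1-\theta$. Let $(\alpha,\beta)\in\R/\Z\times[-\beta_0,\beta_0]$ be symplectic coordinates on $A$. Fix $\chi_D\in C_c^\infty(\operatorname{int}D)$ equal to one near $A\times D_2'$ and supported where these coordinates extend.

\paragraph{The timer.}
Let $\varrho:\R/\Z\to[0,1]$ be smooth, equal to one near $0$ and supported in an arc of length $\theta$. For small $\mu_0>0$ and $0<\mu\le\mu_0$ put
\[
V_\mu(\alpha)=\mu_0\varrho(\alpha)+\mu(1-\varrho(\alpha)),\qquad K_1=V_\mu(\alpha)\,\beta .
\]
Each derivative of $K_1$ is $O(\mu_0)$, uniformly in $\mu$. The tube $\{|K_1|\le\mu\beta_0\}$ lies in $A$ and has relative area at least $1-\theta$ in it. The tube is invariant, and all its orbits have the same period $\oint d\alpha/V_\mu$. For any integer $n\ge1/\mu_0$ we can choose $\mu$ so that this period is $n$.

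With $\tau=\int_0^\alpha d\alpha/V_\mu\in\R/n\Z$, let $T_j$ be the part of the tube where $|\tau-j|\le(1-\theta)/2$. The time-one map of $K_1$ sends the disc $T_j$ to $T_{j+1}$, and its $n$-th power is the identity. Near $\alpha=0$ we have $\tau=\alpha/\mu_0$. So there is a smooth function $\chi_T(\alpha)$, \emph{independent of $n$}, which equals one near $T_0$ and zero near every other $T_j$.

\paragraph{The selector.}
Given $R\ge1$, choose disjoint discs $W_0,\dots,W_R\subset\operatorname{int}D_2'$ of equal area, filling a fraction at least $1-\theta$ of $D_2'$. Choose smooth functions $\chi_b(x_2)$ equal to one near $W_b$ and to zero near the other discs.

Given also a de Bruijn word of order $d$, choose disjoint smooth discs $\Delta_i\subset W_{b_i}$, $i\in\Z/Q\Z$, of equal area, filling a fraction at least $1-\theta$ of $\bigcup_bW_b$. This is possible because all letters occur equally often. There is $K_2\in C_c^\infty(\operatorname{int}D_2')$ whose flow $f^t$ satisfies
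\[
f^1\Delta_i=\Delta_{i+1},\qquad f^Q=\mathrm{id}\ \text{ on }\Delta_0 .
\]
Indeed, identify $D_2'$ with a round disc by an area preserving map. If the $\Delta_i$ were rotated copies of each other in $Q$ equal sectors, a rigid rotation cut off near the boundary would do. The general case is conjugate to this one. By isotopy extension and Moser's argument \cite{Moser}, two finite families of disjoint smooth discs with the same areas inside a disc are related by a compactly supported area preserving diffeomorphism.

\paragraph{The drive and the kick.}
Let $G_0=0$, and let $G_1,G_2,\dots$ be dense in the space of test functions \eqref{eq:G}. Let $\varpi(\vartheta)$ be a smooth bump of integral one, supported to the right of $\frac14$ and to the left of the support of $K$, within $(\frac14,\frac12)$. Define
\begin{align*}
K'&=K+\varpi(\vartheta)\,\chi_D(x)\big(K_1(x_1)+n^{-1}K_2(x_2)\big),\\
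P'&=P+s\,\chi_D(x)\chi_T(\alpha)\sum_{b=0}^R\chi_b(x_2)\,G_b .
\end{align*}
We fix $\mu_0$ small once and for all. For each $R$ we then make the following choices, in this order:
\begin{enumerate}
\item the discs $W_b$ and the functions $\chi_b$;
\item $s\in(0,1/R)$, so small that $P'$ is as close to $P$ as required;
\item $d$, so large that $\sqrt{(R+1)/d}\le s/R$, and then the discs $\Delta_i$ and the function $K_2$;
\item $n\ge2$, so large that $K'$ is as close to $K$ as required.
\end{enumerate}

The new terms are supported in $\{x\in\operatorname{int}D\}$, so they act once in every $L$ turns. In $L$ turns the new drive moves each of the disjoint cells
\[
D^{(j)}=T_j\times f^{j/n}\Delta_0\subset D,\qquad j\in\Z/nQ\Z,
\]
to the next one, and after $nQ$ such steps it is the identity on them. Let $\cK'\subset\cK$ be their orbit. We have $|\cK'|\ge(1-\theta)^6|\cK|\ge(1-\gamma)|\cK|$. On $D^{(in)}=T_0\times\Delta_i$ the kick $P'$ equals $sG_{b_i}$. On the other cells $D^{(j)}$ it vanishes, and on the rest of $\cK'$ it equals $P$. Hence $K'$ and $P'$, with the cell $D^{(1)}$ and the period $nQL$, form a program with threshold $\kappa$.

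\subsection{End of the proof of Proposition \ref{prop:step}}

It is enough to treat one set $\Lambda$, and to show that the volume in the proposition tends to zero as $R\to\infty$, uniformly in $\e$.

Let $\mathcal F\subset\cK'\times\cR_\e$ be the invariant set of points whose full orbit under the return map avoids $\cK'\times\cZ$. By Poincar\'e recurrence, almost every other point visits $\cK'\times\cZ$ infinitely often in the future. Let $u_i(X)\in[0,1]$ be the average of the indicator of $\mathcal F$ over $x\in T_0\times\Delta_i$, and let $\bar u$ be the mean of the $u_i$. Then
\begin{equation}\label{eq:bad}
\bar u=0\ \text{ on }\cZ,\qquad|\mathcal F|=|\cK'|\int_{\cR_\e}\bar u .
\end{equation}

Let $\Pi$ be the map of $\cR_\e$ produced by $L$ turns of the old program starting in $D$. Since $P=0$ on $D$, the map produced by $nL$ turns of the new program starting in $T_0\times\Delta_i$ is $\Pi^n\circ S_{sG_{b_i}}$. Therefore
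\[
u_i=u_{i+1}\circ\Pi^n\circ S_{sG_{b_i}}.
\]
Apply Lemma \ref{lem:word} in $L^2(\cR_\e)$. The letter $0$ shows that $\bar u\circ\Pi^n$ is close to $\bar u$. Combining this with the letter $b$, we get
\begin{equation}\label{eq:almost}
\|\bar u\circ S_{sG_b}-\bar u\|_{L^2}\le4\,|\cR_\e|^{1/2}\,\frac sR,\qquad1\le b\le R .
\end{equation}
This bound does not involve $n$ or $\Pi$, and $|\cR_\e|$ is bounded uniformly in $\e$.

Suppose that $\int\bar u$ stays away from zero along a sequence $R\to\infty$, with parameters $\e_R\to\e\in[1/l,1]$. We extend the functions $\bar u$ by zero and pass to a weak-$*$ limit $v$ in $L^\infty$. Every compact subset of $\cR_\e$ lies in $\cR_{\e_R}$ for large $R$. For a test function $\phi$ on $\cR_\e$ and fixed $b$, the quotients $(\phi\circ S_{sG_b}-\phi)/s$ converge uniformly to $Y_{G_b}\phi$. Since $S_{sG_b}$ preserves volume, \eqref{eq:almost} gives $\int v\,Y_{G_b}\phi=0$. By density and \eqref{eq:YG}, $Y_Gv=0$ for all $G$. Also $v=0$ on $\cZ$. Lemma \ref{lem:rigid} shows that $v=0$ on $\cR_\e$, so $\int_{\cR_\e}\bar u\to0$.

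To reach a contradiction it remains to see that $|\cR_{\e_R}\setminus\cR_\e|\to0$. The level $\{\mathcal E=l\}$ is null, so we only have to compare $\cN_{\e_R}$ with $\cN_\e$. For large $R$, the set $\cN_{\e_R}$ lies in any given neighborhood of the compact set $\bigcup_{0\le t\le T}\varphi_\e^t\overline\cO$. A point of this compact set which is not in $\cN_\e$ lies on an orbit which touches $\partial\cO$ without entering $\cO$. It is therefore a critical value of the smooth map
\[
\R\times\partial\cO\to\cN,\qquad(t,w)\mapsto\varphi^t_\e(w).
\]
By Sard's theorem these points form a null set. Hence $|\cN_{\e_R}\setminus\cN_\e|\to0$.

We conclude from \eqref{eq:bad} that $\sup_\e|\mathcal F|\to0$ as $R\to\infty$. This proves Proposition \ref{prop:step}, and completes the proofs of Theorems \ref{thm:detailed} and \ref{thm:main}. \qed

\end{document}
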